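\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\definition}[1]{{\it #1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\hcf}{hcf}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
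\DeclareMathOperator{\CH}{CH}

\begin{document}

\title{Birational classification and irrationality of moduli spaces of vector bundles over ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a smooth projective surface birational to $C\times\PP^{1}$, where $C$ has genus $g\geq2$ and Jacobian $J$. We show that every moduli space of simple prioritary sheaves on $S$ of rank at least two and depth $h$ is birational to the product of an affine space with one of $g+1$ Hecke correspondences between bundles of rank $h$ on $C$. In depth one it is birational to $J\times\Sym^{m}C\times\Aff^{N}$ for some $m\leq g$. In higher depth the corresponding statement fails even stably, and we find moduli spaces whose very general Albanese fibre is unirational but not stably rational. The same argument shows that pairs of $n$ by $n$ matrices up to simultaneous conjugacy, with $n$ a power of $4$, form a variety that is not stably rational once $2\sqrt{n}-2$ very general linear conditions are imposed on the characteristic polynomial of the first matrix.
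\end{abstract}

\section{Introduction}
\label{intro}

Schofield \cite{Schofield} showed that the birational type of a moduli space of vector bundles over $\PP^{2}$ is determined by its dimension and by its depth $h$, the divisibility of the class of the bundles in the Grothendieck group. The space is birational to a number of $h$ by $h$ matrices up to simultaneous conjugacy, and so it is rational when $h=1$. Whether a depth greater than one can prevent rationality is then the old problem of matrix invariants. These are known to be rational for $h\leq5$ and stably rational for $h$ dividing $420$; see \cite{Belmans} and \cite{BL}.

In this paper we take up both the classification and the question about depth for a surface $S$ that is birationally ruled over a curve $C$ of genus $g\geq2$. The surface need not be minimal, and the rank and Chern classes are arbitrary. We work with prioritary sheaves, which include the stable sheaves for every polarisation $H$ with $H\cdot(K_{S}+f)<0$, where $f$ is a fibre.

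The role of the matrices is played by the space $H(h,m)$ of inclusions $V\subset V^{+}$ of bundles on $C$ of rank $h$ and degrees $0$ and $m$. We prove that a moduli space of depth $h$ is birational to $H(h,m)\times\Aff^{N}$ for an explicit $m\in\{0,h,\dots,hg\}$. In depth one it is therefore rational over its Albanese image.

On these surfaces we can also show that depth is a real obstruction. Take, for instance, bundles of rank two on $C\times\PP^{1}$ with $c_{1}=0$ and $c_{2}=m$. For odd $m$ the moduli space is rational over its Albanese image. For even $m$ with $6\leq m\leq g$ it is not even stably birational to that image, whatever the curve. For even $m$ with $g<m\leq2g-4$ and $C$ very general, the very general Albanese fibre is unirational and not stably rational.

We do not settle the problem of matrix invariants itself. The nearest we come is theorem \ref{matrices}, which proves stable irrationality for sections of codimension $2\sqrt{n}-2$ of the $(n^{2}+1)$-dimensional space of pairs of matrices when $n$ is a power of $4$. Our negative results also leave some of the normal forms undecided. Among them is $H(h,hg)$ for $h>1$, the form that occurs when $c_{2}$ is large.

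Bundles of rank two on ruled surfaces were described by extensions, and their moduli studied, in \cite{HS}, \cite{Brosius} and \cite{ACM}. Our classification rests on Walter's description of the general prioritary sheaf \cite{Walter} and on the theorem of King and Schofield for curves \cite{KS}, which Hoffmann extended to Grassmannian bundles \cite{Hoffmann}. Our first obstruction comes from a lattice treated by Lemire, Popov and Reichstein \cite{LPR}. The second uses the specialisation method of Voisin \cite{Voisin} and Colliot-Th\'el\`ene and Pirutka \cite{CTP}, in the spirit of \cite{Schreieder} and \cite{PS}, with an unramified Brauer class of the kind that occurs in multiplicative invariant theory \cite{Saltman}. The new point there is a degeneration of linear systems on curves in which gaps in the orders of vanishing at the nodes confine this class to one part of the special fibre.

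Section \ref{term} fixes our language. Section \ref{hecke} reduces certain vector bundles over moduli stacks to the spaces $H(h,m)$, and section \ref{split} proves the two obstructions. In section \ref{main} we apply all this to surfaces and to matrices.

\section{Terminology}
\label{term}

We work over $\CC$. Fix a smooth projective curve $C$ of genus $g\geq2$ and a point $c\in C$, and let $J=\Pic^{0}C$. Two irreducible algebraic stacks are \definition{birational} if they have isomorphic dense open substacks. A vector bundle on a stack need only be defined on a dense open substack, and we use the same symbol for its total space.

Our stacks classify sheaves with some additional structure, so the scalars act on their objects. A vector bundle has \definition{weight} $w$ if $\lambda$ acts on its fibres by $\lambda^{w}$. A reduced irreducible stack is \definition{simple} if its general object has only scalar automorphisms. A dense open substack is then a $\mathbb{G}_{m}$-gerbe over a variety, its \definition{moduli space}. We say that $\cX$ \definition{reduces to} $\cY$ if $\cX$ is birational to some $\cY\times\Aff^{N}$ by a map that respects the scalars. This relation is transitive.

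The following form of the no-name lemma, which goes back to \cite{KS}, will be used constantly.

\begin{lemma}
\label{noname}
Let $\cX$ be generically a gerbe over a variety, with tori as automorphism groups. Suppose that the general fibre of a vector bundle $\cV$ is a direct summand of that of $\cV'$, as a representation of the automorphism group. Then $\cV$ is a direct summand of $\cV'$ on a dense open substack.
\end{lemma}
\begin{proof}
The equivariant linear maps between the fibres form a vector bundle on a dense open subset of the variety. A general rational section of this bundle is injective, and composing it with a general section in the opposite direction gives an automorphism of $\cV$.
\end{proof}

On a simple stack, therefore, bundles of equal rank and weight are generically isomorphic, and a bundle of weight $0$ reduces to its base. If there are bundles of weight $1$ and ranks $a$ and $b$, then Euclid's algorithm gives one of rank $\hcf(a,b)$.

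Let $\Bun_{r,d}$ be the stack of vector bundles on $C$ of rank $r$ and degree $d$. Put $\cB_{h}=\Bun_{h,0}$, and let $\cU_{h}$ be the bundle of weight $1$ on $\cB_{h}$ whose fibre at $V$ is $V_{c}$. King and Schofield \cite{KS} construct, for $h=\hcf(r,d)$, a birational map from the moduli space of $\Bun_{r,d}$ to that of $\cB_{h}\times\Aff^{N}$ which matches the Brauer classes of the two gerbes. Thus
\begin{equation}
\label{ks}
\Bun_{r,d}\ \text{reduces to}\ \cB_{\hcf(r,d)};
\end{equation}
see also \cite{Hoffmann}. Let $\Tor_{m}$ be the stack of torsion sheaves of length $m$ on $C$, and let $\cT$ be the bundle on it whose fibre is the space of global sections. The general automorphism group is $\mathbb{G}_{m}^{m}$, and it acts on the fibre of $\cT$ by the $m$ coordinate characters.

For $m\geq0$ let $\cH(h,m)$ be the stack of inclusions $V\subset V^{+}$ of bundles of rank $h$ and degrees $0$ and $m$. It is irreducible and simple, and we call its moduli space $H(h,m)$ a \definition{Hecke space}. In general $V^{+}/V$ is supported on a reduced divisor $Z$, and $V^{+}$ is given by a line in the fibre of $V$ at each point of $Z$. In particular $H(1,m)=J\times\Sym^{m}C$.

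Consider the map
\[
\delta\colon H(h,m)\dashrightarrow J\times\Pic^{m}C,\qquad (V\subset V^{+})\mapsto(\det V,\cO(Z)).
\]
Its image is birational to $J\times\Sym^{\min(m,g)}C$. Its general fibres are unirational, because the general bundle with given determinant occurs in a family over a rational variety, $Z$ moves in a linear system, and a Weil restriction of projective space is rational. Hence $\delta$, regarded as a map onto its image, is both the maximal rationally connected fibration and the map onto the Albanese image. By the uniqueness of the former, $H(h,m)$ is stably birational to its Albanese image if and only if the generic fibre of $\delta$ is stably rational over the function field of that image.

Let $\pi\colon S\to C$ be a smooth projective surface with general fibre $f\cong\PP^{1}$. A torsion free sheaf $E$ on $S$ is \definition{prioritary} if $\Ext^{2}(E,E(-f))=0$ for every fibre $f$. Walter \cite{Walter} proves that the prioritary sheaves with given rank $r\geq2$ and given numerical Chern classes form a smooth irreducible stack, and that $H$-semistable sheaves are prioritary when $H\cdot(K_{S}+f)<0$. The \definition{depth} of $E$ is the largest integer that divides its class in the numerical Grothendieck group of $S$.

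We refer to \cite{CTS} for the standard facts about Brauer groups, in particular for residues, purity and the pairing with zero-cycles.

\section{Hecke normal form}
\label{hecke}

The first lemma is due to Hoffmann \cite{Hoffmann}. We include its short deduction from (\ref{ks}).

\begin{lemma}
\label{grass}
Suppose that $\cX$ reduces to $\cB_{a}$ and that $\cV$ is a bundle of weight $1$ on $\cX$. Then the Grassmannian of $j$-dimensional subspaces of $\cV$ reduces to $\cB_{\hcf(a,j)}$, and so does the Grassmannian of $j$-dimensional quotients, provided that $a$ divides the rank of $\cV$.
\end{lemma}
\begin{proof}
It is enough to treat subspaces, and by lemma \ref{noname} we may take $\cX=\cB_{a}$ and $\cV=\cU_{a}^{n}$. Write $j=ka+i$ with $0\leq i<a$. If $i=0$, the Grassmannian has the open cell $\Hom(\cU_{a}^{k},\cU_{a}^{n-k})$, which has weight $0$, and we are done.

Let $i>0$. A general subspace projects isomorphically to a subspace of $\cU_{a}^{k}\oplus\cU_{a}$, and the latter maps onto $\cU_{a}^{k}$ and meets $\cU_{a}$ in dimension $i$. So the Grassmannian is birationally a tower of bundles of weight $0$ over $\Gr_{i}(\cU_{a})$. Given $U\subset V_{c}$ of dimension $i$, let $V^{-}$ be the kernel of $V\to V_{c}/U$. The pair $(V,U)$ is equivalent to the pair consisting of $V^{-}\in\Bun_{a,i-a}$ and the kernel of $V^{-}_{c}\to V_{c}$, which has dimension $a-i$. Since $\hcf(a,i)$ divides $a-i$, the lemma follows from (\ref{ks}) and the first case.
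\end{proof}

Let $\cN(a,b)$ be the bundle $\Hom(\cU_{b},\cU_{a})$ over $\cB_{a}\times\cB_{b}$. A non-zero map ties the two groups of scalars together, so $\cN(a,b)$ is simple. Further copies of $\Hom(\cU_{b},\cU_{a})$ have weight $0$ on it. By lemma \ref{noname}, every bundle of weights $(1,-1)$ on $\cB_{a}\times\cB_{b}\times\Aff^{N}$ whose rank is a positive multiple of $ab$ therefore reduces to $\cN(a,b)$.

\begin{lemma}
\label{two}
If $h=\hcf(a,b)$, then $\cN(a,b)$ reduces to $\cN(h,h)$.
\end{lemma}
\begin{proof}
Suppose that $b\leq a$. A general map $\cU_{b}\to\cU_{a}$ is an isomorphism onto a subspace. So $\cN(a,b)$ is birational to the bundle of maps from $\cU_{b}$ to the tautological subbundle over $\Gr_{b}(\cU_{a})\times\cB_{b}$. The first factor reduces to $\cB_{h}$ by lemma \ref{grass}, and the bundle has rank $b^{2}$. Hence $\cN(a,b)$ reduces to $\cN(h,b)$. If $a\leq b$, the same argument with quotients reduces $\cN(a,b)$ to $\cN(a,h)$. One step of each kind proves the lemma.
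\end{proof}

\begin{lemma}
\label{large}
If $h$ divides $m$ and $m\geq hg$, then $\cH(h,m)$ reduces to $\cN(h,h)$. For $m=hg$ the two stacks are birational.
\end{lemma}
\begin{proof}
The open substack of $\cH(h,m)$ on which $\Ext^{1}(V,V^{+})=0$ contains $\cO^{h}\subset\cO(D)^{h}$ for a general effective divisor $D$ of degree $m/h\geq g$, and so it is dense. It is also open in the bundle $\Hom(V,V^{+})$ over $\Bun_{h,m}\times\cB_{h}\cong\cB_{h}\times\cB_{h}$. This bundle has weights $(1,-1)$ and rank $h^{2}(m/h-g+1)$.
\end{proof}

For $m>0$ the stack $\cH(h,m)$ is birational to the bundle over $\cB_{h}\times\Tor_{m}$ of extensions of the torsion sheaf by the vector bundle. By lemma \ref{noname} it is thus birational to $\Hom(\cT,\cU_{h})$. The next reduction uses up some free variables, and this is the reason for the hypothesis $n\geq2$.

\begin{lemma}
\label{torsion}
Let $m>0$, $n\geq2$ and $h=\hcf(a,m)$. Then the bundle $\Hom(\cT,\cU_{a})^{n}$ over $\cB_{a}\times\Tor_{m}$ reduces to $\cH(h,m)$.
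\end{lemma}
\begin{proof}
The stack $\cY=\Hom(\cT,\cU_{a})$ is simple, and our stack is birational to $\cY\times\Aff^{(n-1)am}$. On $\cY$ the bundles $\cU_{a}$ and $\cT$ have weight $1$, so there is a bundle $\cV$ of weight $1$ and rank $h$, and $\cU_{a}\cong\cV^{a/h}$ generically. The Grassmannian $\cY'$ of $h$-dimensional subspaces of $\cU_{a}$ over $\cY$ is therefore birational to $\cY\times\Aff^{h(a-h)}$. Since $h(a-h)\leq am$, our stack reduces to $\cY'$.

We may also regard $\cY'$ as the bundle $\Hom(\cT,\cU_{a})$ over $\Gr_{h}(\cU_{a})\times\Tor_{m}$. By lemma \ref{grass} the first factor reduces to $\cB_{h}$, and on it $\cU_{a}\cong\cU_{h}^{a/h}$ generically. So $\cY'$ reduces to $\Hom(\cT,\cU_{h})^{a/h}$, and hence to $\Hom(\cT,\cU_{h})$.
\end{proof}

\section{Divisors that split an algebra}
\label{split}

The projective spaces $\PP(V_{x})$ form Severi--Brauer schemes over the moduli space of stable bundles, and their Brauer class does not depend on $x$. On a Hecke space this class is split by the divisor $Z$, since we are given a point of $\PP(V_{x})$ for each $x\in Z$. Both of our obstructions come from this.

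\begin{theorem}
\label{lattice}
Let $h>1$ divide $m$, where $4\leq m\leq g$ and $(h,m)\neq(2,4)$. Then $H(h,m)$ is not stably birational to its Albanese image.
\end{theorem}
\begin{proof}
Let $K$ be the function field of $J\times\Sym^{m}C$ and let $U$ be the part of the generic fibre of $\delta$ on which $V$ is stable. The absolute Galois group of $K$ permutes the points of $Z$ through the full symmetric group $S_{m}$. Over $\bar{K}$, the variety $U$ is the fibre product of the $m$ schemes $\PP(V_{x})$, $x\in Z$, over the moduli space $B$ of stable bundles of rank $h$ with a fixed determinant of degree $0$.

The variety $B$ has only constant units and has Picard group $\ZZ$ \cite{DN}, and the Brauer class of $\PP(V_{x})$ has order $h$ \cite{BBGN}. The Leray spectral sequence therefore gives an exact sequence of Galois modules
\[
0\to\ZZ\to\Pic U_{\bar{K}}\to M\to0,\qquad M=\{x\in\ZZ^{m}:\textstyle\sum x_{i}\equiv0\bmod h\}.
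\]
Let $X$ be a smooth compactification of $U$. The kernel of $\Pic X_{\bar{K}}\to\Pic U_{\bar{K}}$ is the permutation lattice on the boundary divisors. Extensions of permutation lattices split, so the kernel of the surjection $\Pic X_{\bar{K}}\to M$ is a permutation lattice too.

Suppose that $U$ is stably rational over $K$. Then $\Pic X_{\bar{K}}$ becomes a permutation lattice after adding one, and so $M$ is the cokernel of an inclusion of permutation lattices. Its dual
\[
M^{*}=\ZZ^{m}+\ZZ\,(1/h,\dots,1/h)
\]
is then \definition{quasi-permutation}, that is, the kernel of a surjection of permutation lattices. The sum of the coordinates maps $M^{*}$ onto $\ZZ$, so its kernel $\Lambda$ is also quasi-permutation. Taking invariants under the kernel of the map to $S_{m}$, we see that $\Lambda$ is quasi-permutation as an $S_{m}$-lattice.

Now $\Lambda$ is the character lattice of $Sl_{m}/\mu_{m/h}$. By \cite[theorems 1.27 and 1.28]{LPR}, the only simple groups whose character lattice is quasi-permutation for the Weyl group are $Sl_{3}$, $G_{2}$ and the groups $PGl_{n}$, $SO_{n}$ and $Sp_{2n}$. As $h>1$ and $m\geq4$, our group can only be $SO_{6}$, which is the excluded case.
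\end{proof}

When $m>g$ the divisor $Z$ moves in a linear system, and we shall degenerate that system. Let $q>1$ be a power of a prime $p$, and put $F=\CC((t))$. Consider a flat projective curve over $\CC[[t]]$ with smooth generic fibre and nodal special fibre $C_{0}$, a line bundle $L$ on it, and a free module $W$ of sections such that $W_{0}=W/tW$ is a linear system on $C_{0}$ without base points. Let $P$ be the projective space of lines in $W$ and $P_{0}$ its special fibre.

We call this a \definition{$q$-degeneration} if $C_{0}=T\cup R_{1}\cup\dots\cup R_{k}$, where $k\geq0$, the $R_{j}$ are disjoint smooth irreducible curves, $R_{j}$ meets $T$ in a single point $c_{j}$, and the following hold.
\begin{enumerate}
\item[(D1)] The degree of $L$ on each irreducible component of $C_{0}$ is a positive multiple of $q$.
\item[(D2)] The restriction of $W_{0}$ to $T$ is a pencil. Every element of the monodromy group of the resulting finite map $\phi\colon T\to\PP^{1}$ has a cycle whose length is not divisible by $q$.
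\item[(D3)] If a section in $W_{0}$ is non-zero on $R_{j}$, then its order of vanishing at $c_{j}$ on $R_{j}$ is not a positive multiple of $q$.
\end{enumerate}

Let $X$ be a smooth geometrically integral quasi-projective $F$-variety with a morphism $s\colon X\to P$ such that the divisors $s(x)$ are reduced. Let $\alpha\in\Br X$ be split by the divisor at the generic point of $X$. We say that $(X,s,\alpha)$ is \definition{full} if it has the following property. Whenever $\kappa$ is an extension of $\CC(P_{0})$ and $A$ is a central simple $\kappa$-algebra of degree $q$ split by the generic divisor of $W_{0}$, there is a point $x\in X(\kappa((t)))$ such that $\alpha(x)=[A]$ and $s(x)$ specialises to that divisor.

\begin{theorem}
\label{degen}
If $(X,s,\alpha)$ is full for a $q$-degeneration, then $X$ is not stably rational over $\bar{F}$.
\end{theorem}
\begin{proof}
We first choose a point. Let $A$ be the symbol algebra $(u,v)$ of degree $q$ over $\kappa_{0}=\CC(P_{0})(u,v)$. The generic divisor $Z_{0}$ of $W_{0}$ is reduced and has one closed point on each component of $C_{0}$. By (D1) these points have degrees divisible by $q$. Let $\kappa$ be the function field of the Weil restriction, from $Z_{0}$ to $\kappa_{0}$, of the Severi--Brauer variety of $A$. Then $Z_{0}$ splits $A$ over $\kappa$. The kernel of $\Br\kappa_{0}\to\Br\kappa$ is the image of the Galois invariant part of the geometric Picard group of this Weil restriction. It is generated by the classes $\deg(z)[A]$ for $z\in Z_{0}$, and so it is zero. Thus $A$ still has order $q$ over $\kappa$. Let $x_{1}\in X(\kappa((t)))$ be the point given by fullness.

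Suppose that $X$ is stably rational over $\bar{F}$. After replacing $t$ by a root, we may assume that $X$ is stably rational over $F$ and has an $F$-point $x_{0}$. By resolution of singularities, $X$ is open in a regular projective $\CC[[t]]$-scheme $\mathfrak{X}$ to which $s$ extends and whose special fibre $Y$ has smooth irreducible components $Y_{i}$. Let $\alpha_{p}$ be the $p$-primary part of $\alpha$ and put $\beta=(q/p)\alpha_{p}$.

Let $\Sigma\subset\PP^{1}$ consist of the branch values of $\phi$ and the images of the nodes of $C_{0}$. Call a point $y\in Y$, closed or not, \definition{good} if $s(y)$ is non-zero on $T$ and vanishes there on $\phi^{-1}(\tau)$ with $\tau\notin\Sigma$. This is an open condition. We call the remaining points \definition{bad}.

Let $y$ be good and let $O_{y}$ be the henselisation of $\mathfrak{X}$ at $y$. The section $s(y)$ is non-zero at each $c_{j}$, so the divisor of $s$ is finite and flat over $O_{y}$. The part of it that specialises to $T$ is \'etale over $O_{y}$, and the fundamental group of $\Spec O_{y}$ acts on this part through the monodromy group of $\phi$.

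Let $\chi$ be the residue of $\alpha_{p}$ at a prime of height one in $O_{y}$. It is a character of the Galois group of the residue field. Since the \'etale part splits $\alpha$, this character vanishes on the stabiliser of each of its points. If some $\chi(\gamma)$ had order divisible by $q$, then every cycle of $\gamma$ would have length divisible by $q$, contrary to (D2). Hence $(q/p)\chi=0$, and by purity $\beta\in\Br O_{y}$. Let $\epsilon(y)$ be its value in the Brauer group of the residue field of $y$. For bad $y$ put $\epsilon(y)=0$.

We claim that on each $Y_{i}$ there is a class $\epsilon_{i}\in\Br Y_{i}$ whose value at every point $y$ is $\epsilon(y)$. If the generic point $\eta$ of $Y_{i}$ is bad, we take $\epsilon_{i}=0$. Suppose that it is good. Let $w$ be a divisorial valuation of $K=\CC(Y_{i})$ with bad centre, let $K_{w}$ be the completion, and let $\bar{s}$ be the specialisation of $s(\eta)$ at $w$. We shall find an open and closed part of the divisor of $s(\eta)$ over $K_{w}$ whose degree $\mu$ is not divisible by $q$.

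If $\bar{s}$ is non-zero on $T$, then the point $\tau\in\PP^{1}(K)$ lies outside $\Sigma$ but specialises into $\Sigma$. So $K_{w}$ contains the completion of $\CC(\PP^{1})$ at a point of $\Sigma$. That completion has procyclic Galois group, and (D2) gives the required part of $\phi^{-1}(\tau)$. If $\bar{s}$ is zero on $T$, then it is non-zero on some $R_{j}$ and vanishes at $c_{j}$. We take the part of the divisor on $R_{j}$ that specialises to $c_{j}$ and apply (D3).

Identify the completion of $O_{\eta}$ with $K[[z]]$ and map it to $K_{w}[[z]]$. The part just found lifts to a part of degree $\mu$ of the divisor of $s$ over $K_{w}[[z]]$. This part splits $\alpha$ over $K_{w}((z))$. So $\mu\alpha=0$ there, and hence $\beta=0$ there. It follows that $\epsilon(\eta)$ vanishes over $K_{w}$.

In particular $\epsilon(\eta)$ is unramified along the bad divisors of $Y_{i}$. At a good point $y\in Y_{i}$, the restriction of $\beta\in\Br O_{y}$ to the henselisation of $Y_{i}$ at $y$ has generic value $\epsilon(\eta)$ and special value $\epsilon(y)$. So $\epsilon(\eta)$ is everywhere unramified, and it extends to a class $\epsilon_{i}$ with the right value at all good points. For a bad point $y$, take $w$ to be the order of vanishing at $y$. Its residue field is purely transcendental over that of $y$, so $\epsilon_{i}(y)=0$. This proves the claim.

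Every curve in $Y_{\kappa}$ lies in one of the components. The claim therefore shows that evaluating $\epsilon$ at closed points and taking corestrictions gives a homomorphism $\CH_{0}(Y_{\kappa})\to\Br\kappa$. Since $X$ is stably rational, $x_{0}$ and $x_{1}$ are rationally equivalent on the generic fibre of $\mathfrak{X}$ over $\kappa((t))$. Their specialisations $y_{0}$ and $y_{1}$ are then rationally equivalent on $Y_{\kappa}$ \cite[\S20.3]{Fulton}, and so $\epsilon(y_{0})=\epsilon(y_{1})$ in $\Br\kappa$.

The point $y_{0}$ is defined over $\CC$, so $\epsilon(y_{0})=0$. The point $y_{1}$ is good, and $x_{1}$ gives a local homomorphism $O_{y_{1}}\to\kappa[[t]]$. This takes $\beta$ to a class whose generic value is $\beta(x_{1})=(q/p)[A]$. Hence $\epsilon(y_{1})=(q/p)[A]\neq0$, which is a contradiction.
\end{proof}

For the Hecke spaces we need degenerations of complete linear systems.

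\begin{lemma}
\label{curves}
Suppose that $q$ divides $m$ and that
\begin{equation}
\label{range}
g<m\leq q\bigl(g+2-\max(q,p^{2})\bigr).
\end{equation}
Then there is a $q$-degeneration whose generic fibre is the complete linear system of the generic line bundle of degree $m$ on the generic curve of genus $g$.
\end{lemma}
\begin{proof}
We start from a list of connected abelian covers of $\PP^{1}$ of degree $q$, branched only over $0$, $1$ and $\infty$. If $q=p$, take the $p+1$ covers $y^{p}=\tau^{i}(\tau-1)^{j}$ with $(i:j)\in\PP^{1}(\mathbb{F}_{p})$. Their joint monodromy group is $(\ZZ/p)^{2}$, and each of its elements acts trivially on one of them. If $q>p$, take the single cover $y_{1}^{p}=\tau$, $y_{2}^{q/p}=\tau-1$, whose group has exponent less than $q$. In both cases the condition on cycles in (D2) holds. The total degree $b$ of the list satisfies $b(q-1)/q=\max(q,p^{2})-1$.

Put $e=m-g-1$ and $k=\lceil e/(q-1)\rceil$. The upper bound in (\ref{range}) says that $e/(q-1)\leq(m-b)/q$, and so $m_{0}=m-kq$ is at least $b$. Repeat members of the list until their disjoint union has degree $m_{0}$, and let $\phi$ be its map to $\PP^{1}$. For an abelian cover with at most three branch points, $\phi_{*}\cO$ is a sum of line bundles of degree at least $-2$. So $H^{1}(\phi^{*}\cO(1))=0$.

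If $\phi^{*}\cO(1)$ has a section that does not come from $\PP^{1}$, this section takes different values at two points of a general fibre. Gluing these two points lowers $h^{0}$ by one and leaves $h^{1}=0$. Continuing in this way, we reach a nodal curve $T$ with $h^{0}=2$ and $h^{1}=0$. It is connected and has arithmetic genus $m_{0}-1$.

The remaining genus $g-m_{0}+1=kq-e$ lies between $k$ and $k(q-1)$. Write it as $g_{1}+\dots+g_{k}$ with $1\leq g_{j}\leq q-1$. Let $(R_{j},c_{j})$ be a pointed smooth curve of genus $g_{j}$. A general line bundle of degree $q$ on $R_{j}$ has $H^{1}=0$, has no base points, and is not isomorphic to $\cO(qc_{j})$. Attach the $R_{j}$ to distinct smooth points of $T$. We obtain a curve $C_{0}$ of genus $g$ with a line bundle of degree $m$ that has $H^{1}=0$ and no base points, and its complete linear system satisfies (D1), (D2) and (D3).

The stack of nodal curves with a line bundle is smooth, and smooth curves are dense in it. So there is a deformation over $\CC[[t]]$ whose generic point maps to the generic point of this component of the stack. All sections extend, because $H^{1}=0$.
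\end{proof}

\begin{theorem}
\label{fibres}
Let $h$ divide $m$, and suppose that (\ref{range}) holds for some prime power $q>1$ dividing $h$. If $C$ is very general, then the very general fibre of $\delta$ on $H(h,m)$ is not stably rational.
\end{theorem}
\begin{proof}
The stably rational members of a family form a countable union of constructible sets. It is therefore enough to treat the geometric generic curve and line bundle. Tensoring with a line bundle, we may assume that $\det V$ is trivial. Take the degeneration of lemma \ref{curves} and an $F$-point $c$ of its generic fibre. Let $X$ be the part of the fibre of $\delta$ over $(\cO,L)$ on which $V$ is stable and $Z$ is reduced. Let $s$ be given by $Z$ and let $\alpha$ be the class of $\PP(V_{c})$. By theorem \ref{degen}, we need only show that $(X,s,\alpha)$ is full.

Let $\tilde{X}$ classify inclusions $V\subset V^{+}$ together with a basis of $V_{c}$, where $\det V\cong\cO$, the divisor $Z\in|L|$ is reduced, and $\Hom(V,V(-c))=0$. It is a smooth geometrically irreducible algebraic space on which $PGl_{h}$ acts, and its stable locus is a torsor over $X$ with class $\alpha$.

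Given $\kappa$ and $A$, lift the generic divisor of $W_{0}$ to a divisor $Z$ over $\kappa[[t]]$. It is \'etale, and so it splits $A$ over $\kappa((t))$. The locus in $\tilde{X}$ with this divisor and with $V\cong\cO^{h}$ is the Weil restriction of $\PP^{h-1}$ from $Z$. If we twist $\tilde{X}$ by the algebra $M_{h/q}(A)$, this locus becomes the Weil restriction of the Severi--Brauer variety, which has a rational point. Over $\kappa((t))$ the rational points $t$-adically close to a smooth rational point are Zariski dense. One of them therefore lies over $X$, and its image is the point that we require.
\end{proof}

\section{The main result}
\label{main}

Let $E$ be a general prioritary sheaf of rank $r$ on $S$. A \definition{jumping fibre} of $E$ is a smooth fibre on which $E$ does not have its generic splitting type. When $S$ is geometrically ruled and $r$ divides $c_{1}\cdot f$, the sequence (\ref{ext}) below shows that there are $c_{2}-(r-1)c_{1}^{2}/2r$ of them.

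\begin{theorem}
\label{class}
Let $M$ be a non-empty moduli space of simple prioritary sheaves on $S$, of rank $r\geq2$ and depth $h$. If $r$ does not divide $c_{1}\cdot f$, put $m=hg$. Otherwise let $m$ be the smaller of $hg$ and the number of jumping fibres of the general sheaf. Then $h$ divides $m$, and $M$ is birational to $H(h,m)\times\Aff^{N}$ for some $N\geq0$. In particular, this applies to the moduli spaces of $H$-stable bundles when $H\cdot(K_{S}+f)<0$.
\end{theorem}
\begin{proof}
Write $S$ as an iterated blow-up of a geometrically ruled surface $S_{0}$, and let $\cO(1)$ have degree one on the fibres of $S_{0}$. Walter's proof of irreducibility \cite{Walter} describes the general prioritary sheaf, up to a twist by a line bundle, in two steps. On $S_{0}$ it is a vector bundle and an extension
\begin{equation}
\label{ext}
0\to\pi^{*}V'\to E\to\pi^{*}V''\otimes\cO(-1)\to0.
\end{equation}
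Here $V'$ is a non-zero vector bundle on $C$. The sheaf $V''$ is a non-zero vector bundle if $r\nmid c_{1}\cdot f$, and it is a torsion sheaf otherwise. On a blow-up $\rho$ with exceptional curve $e$, the general sheaf is the kernel of $\rho^{*}E_{1}\to Q\otimes\cO_{e}$, where $E_{1}$ is a general prioritary sheaf downstairs and $Q$ is a general quotient of its fibre at the centre.

We carry the extension through the blow-ups. At each one, let $Q'\subset Q$ be the image of the subsheaf and let $Q''=Q/Q'$. Modify the subsheaf by $Q'$ and the quotient by $Q''$. We find that the general sheaf on $S$ is an extension
\[
0\to E'\to E\to E''\to0.
\]
The sheaf $E'$ lies in a stack $\cP'$ that is a tower of Grassmannians of bundles of weight $1$, each of the same rank as $V'$, over the stack of all $V'$. If $V''$ is a vector bundle, then $E''$ lies in a similar tower $\cP''$. If $V''$ is a torsion sheaf of length $l$, then we take $\cP''$ to be the open substack of $\Tor_{l}$ on which the support is reduced and misses the fibres that are blown up. In this case $Q''=0$, and $l$ is the number of jumping fibres.

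Restriction to fibres shows that $\Hom(E',E'')=0$ for all members of the two stacks and, by Serre duality, that $\Ext^{2}(E'',E')=0$. By the second vanishing, the stack of all extensions is smooth over $\cP'\times\cP''$ with irreducible fibres, and so it is irreducible. By the first, an extension is determined by its middle term, and $E'$ and $E''$ in turn determine the data that define them. The stack of extensions is therefore birational to the stack of prioritary sheaves. Applied after each blow-up in turn, this also justifies taking $V''$ general above.

The numerical Grothendieck group of $S$ has a basis given by the pullbacks of $\cO$, $\cO_{f}$, $\cO(-1)$, $\cO_{f}(-1)$ and the sheaves $\cO_{e}$. Up to sign, the coordinates of $E'$ are the rank and degree of $V'$ and the numbers $\dim Q'$. Let $a$ be their highest common factor, and define $b$ in the same way from $E''$. At each blow-up $Q$ is general, so either $Q''=0$ or $\dim Q'$ is the rank of $V'$. It follows that $h=\hcf(a,b)$. By (\ref{ks}) and lemma \ref{grass}, $\cP'$ reduces to $\cB_{a}$.

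The general $E$ is simple, so $\Hom(E'',E')=0$ in general. Our stack is thus birational to the vector bundle $\Ext^{1}(E'',E')$ over $\cP'\times\cP''$, and this bundle is non-zero unless $E''=0$.

Suppose that $V''$ is a non-zero vector bundle. Then $\cP''$ reduces to $\cB_{b}$. The bundle of extensions has weights $(1,-1)$, and its rank $-\chi(E'',E')$ is a positive multiple of $ab$. It therefore reduces to $\cN(a,b)$, and hence to $\cH(h,hg)$ by lemmas \ref{two} and \ref{large}.

Suppose that $V''$ is a torsion sheaf, so that $b=l$. If $l=0$, our stack is $\cP'$, which reduces to $\cB_{h}=\cH(h,0)$. If $l>0$, then $E''$ is a sum of $l$ sheaves $\cO_{f}(-1)$, and each $\Ext^{1}(\cO_{f}(-1),E')\cong H^{0}(\cO_{f}(1)^{r})$ has dimension $2r$. By lemma \ref{noname}, the bundle of extensions is generically $\Hom(\cT,\cU_{a})^{n}$ with $n=2r/a\geq2$. Lemma \ref{torsion} reduces it to $\cH(h,l)$. If $l>hg$, then lemma \ref{large} reduces this further to $\cH(h,hg)$.
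\end{proof}

We can now read off the consequences for rationality.

\begin{theorem}
\label{rat}
Let $M$, $h$ and $m$ be as in theorem \ref{class}. The general fibre of $M$ over its Albanese image is unirational, and the following hold.
\begin{enumerate}
\item If $h=1$, then $M$ is birational to $J\times\Sym^{m}C\times\Aff^{N}$. It is birational to $J\times J\times\Aff^{N}$ unless $r$ divides $c_{1}\cdot f$ and there are fewer than $g$ jumping fibres.
\item If $h>1$, $4\leq m\leq g$ and $(h,m)\neq(2,4)$, then $M$ is not stably birational to its Albanese image.
\item Let $q>1$ be a power of a prime $p$ that divides $h$, and suppose that $g<m\leq q(g+2-\max(q,p^{2}))$. If $C$ is very general, then the very general Albanese fibre of $M$ is not stably rational, and $M$ is not stably birational to $J\times J$.
\end{enumerate}
\end{theorem}
\begin{proof}
Combine theorem \ref{class} with the description of $\delta$ in section \ref{term} and with theorems \ref{lattice} and \ref{fibres}.
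\end{proof}

The third case first occurs in genus three, for bundles of rank four on $C\times\PP^{1}$ with $c_{1}=0$ and $c_{2}=4$. Taking $h=q=2$ gives the examples of rank two in the introduction.

We end by returning to matrices. Here the curve is $\PP^{1}$, the divisor is the spectrum of the first matrix, and the linear system is incomplete.

\begin{theorem}
\label{matrices}
Let $q\geq4$ be a power of $2$ that divides $n$. Let $W$ be a very general subspace of codimension $q+n/q-2$ in the space of polynomials of degree at most $n$. Consider the pairs $(x,y)$ of $n$ by $n$ matrices with $\det(z-x)\in W$, up to simultaneous conjugacy. Their moduli space is unirational and is not stably rational. When $n$ is a power of $4$ greater than $4$, we may take the codimension to be $2\sqrt{n}-2$.
\end{theorem}
\begin{proof}
The pairs in which $x$ is a companion matrix form an affine space that dominates the moduli space, which is therefore unirational.

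Let $\phi\colon T=\PP^{1}\to\PP^{1}$ be the quotient by a dihedral group of order $q$. This group has no element of order $q$, so (D2) holds. The pencil has codimension $q-1$ in $H^{0}(\cO(q))$. If $n>q$, attach a line $R_{1}$ to $T$ at its point $u=0$, and give it the linear system of degree $n-q$ spanned by
\[
1+u^{n-q}\qquad\text{and}\qquad u^{i}\quad(0<i<n-q,\ q\nmid i).
\]
This system has no base points, satisfies (D3) and has codimension $n/q-1$. Gluing the two systems gives a system $W_{0}$ of degree $n$ and codimension $q+n/q-2$. Smooth the curve to $\PP^{1}$ over $\CC[[t]]$ and lift $W_{0}$ generically. We obtain a $q$-degeneration whose generic fibre is the generic subspace $W$.

Let $\tilde{X}$ be the smooth irreducible variety of pairs in which $x$ has distinct eigenvalues and $\det(z-x)\in W$. Let $X$ be the quotient by $PGl_{n}$ of the open subset of pairs that generate the matrix algebra, and let $\alpha$ be the class of this torsor. It is split by the spectrum of $x$.

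Given $\kappa$ and $A$ as in the definition of fullness, lift the generic divisor of $W_{0}$ to a divisor $Z$ in $W$ over $\kappa((t))$. Its coordinate ring is \'etale of degree $n$ and splits $A$, so it embeds in $M_{n/q}(A)\otimes\kappa((t))$. The image of the coordinate $z$ gives a rational point on the twist of $\tilde{X}$ by this algebra. As in the proof of theorem \ref{fibres}, a nearby rational point lies over $X$. Hence $X$ is full, and theorem \ref{degen} shows that the geometric generic member of the family is not stably rational. The same then holds for the very general member. For the last assertion take $q=\sqrt{n}$.
\end{proof}

The choice $q=\sqrt{n}$ needs $n\geq16$, and this is how the bound $2\sqrt{n}-2$ in the abstract and the introduction is to be understood. For $n=4$ the theorem gives codimension three.

\end{document}
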